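\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\pos}{pos}
\newcommand{\heading}[1]{\bigskip\begin{center}#1\end{center}\nopagebreak}
\newenvironment{result}[1]{\par\bigskip\noindent#1\ \itshape}{\par\bigskip}
\newenvironment{pf}[1][Proof]{\par\noindent\textit{#1.}\ }{\hfill$\square$\par\bigskip}
\begin{document}

\begin{center}
\textbf{THE LARGEST DECOMPOSITION NUMBER IN A BLOCK OF GIVEN WEIGHT}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\heading{1. INTRODUCTION}

The subject of this paper is the size of the decomposition numbers of the
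symmetric groups and their Hecke algebras. Our notation for partitions, cores and
abacuses is that of [\textbf{JK}]. For a prime $p$, we write $[S(\lambda):D(\mu)]$
for the multiplicity of the irreducible module $D(\mu)$ in the Specht module
$S(\lambda)$ in characteristic $p$.

A block of weight $w$ has \textbf{small defect} if $p>w$. Its defect group is then
elementary abelian of order $p^w$. For such blocks the position is as follows.

(a) When $w\le2$, no decomposition number exceeds $1$ [\textbf{S}].

(b) James and Mathas [\textbf{JM}] determined the decomposition numbers for $w=3$
and $p=5$, and found that none exceeds $1$. Fayers [\textbf{F}] proved this bound
for $w=3$ and all $p\ge5$.

(c) Decomposition numbers can grow exponentially with $w$, since
Littlewood--Richardson coefficients occur in the Rouquier blocks
[\textbf{CT}, \textbf{LM}]. The exponentially large Kazhdan--Lusztig coefficients
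found recently by Goertzen, Lacabanne, Tubbenhauer and Vaz
[\textbf{GLTV1}, \textbf{GLTV2}] give further examples, by the argument of
Corollary 2.3 below.

We ask what takes the place of the bound in (a) and (b) when $w$ is arbitrary. For
$e\ge2$, let $d_{\lambda\mu}$ denote the decomposition numbers of the $q$-Schur
algebras at a complex primitive $e$th root of unity. We label them so that, for
$e$-regular $\mu$, they are the decomposition numbers of the Hecke algebras. Our
main result is that their growth is factorial.

\begin{result}{1.1 THEOREM}
There is an absolute constant $c>0$ such that the following hold for all $e\ge2$
and $w\ge1$.
\begin{enumerate}
\item If $\lambda$ and $\mu$ lie in a block of weight $w$ then
$d_{\lambda\mu}\le2^{w-1}\,w!$.
\item Let $u=\min(w,\lfloor e/2\rfloor)$. If $u$ is sufficiently large then there
are $e$-regular partitions $\lambda$ and $\mu$, of weight $w$ and with empty
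$e$-core, such that
\[
d_{\lambda\mu}\ge\Bigl(\frac{c\,u}{\log^2u}\Bigr)^{u}.
\]
\end{enumerate}
In particular, if $M(w)$ is the largest value of $d_{\lambda\mu}$ in weight $w$,
over all $e$ and all cores, then
\[
\log M(w)=w\log w+O(w\log\log w),\qquad\text{so that}\qquad M(w)=(w!)^{1+o(1)}.
\]
\end{result}

The lower bound passes to the symmetric groups unconditionally.

\begin{result}{1.2 COROLLARY}
Let $w$ be sufficiently large. For every prime $p\ge2w$, the principal $p$-block of
$\Sym_{pw}$ has a decomposition number which is at least $(cw/\log^2w)^w$. For every
prime $p>w$ it has one which is at least $(w!)^{1/2-o(1)}$.
\end{result}

Thus no bound of the form $C^w$, or even $(w!)^{1-\varepsilon}$, holds for symmetric
group blocks of small defect. Our upper bound, on the other hand, is a theorem in
characteristic zero. It applies to a block of a symmetric group whenever the
adjustment matrix of that block is the identity. James [\textbf{J}] conjectured this
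for blocks of small defect, but the conjecture is false in general
[\textbf{Wi}, \textbf{GLTV2}], and we do not prove an upper bound for the blocks
where it fails.

The upper bound is proved in Section 3. We use the Koszul duality of
[\textbf{RSVV}] to write $d_{\lambda\mu}$ in terms of $2^w$ weight multiplicities
for a Cherednik algebra of rank $w$. The lower bound occupies Sections 4 and 5. As in
[\textbf{GLTV1}], it comes from a leading Kazhdan--Lusztig coefficient for a two-step
flag variety. We estimate this coefficient by the decomposition theorem, rather than
computing it with webs.

\heading{2. BASIC RESULTS}

Let $d_{\lambda\mu}(v)$ be the coefficient of $\lambda$ in the canonical basis vector
$G(\mu)$ of the level one Fock space for $\widehat{\mathfrak{sl}}_e$. The next
statement is taken from [\textbf{A}, \textbf{LT}, \textbf{VV}] and
[\textbf{M}, Chapter 6].

\begin{result}{2.1 PROPOSITION}
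The polynomial $d_{\lambda\mu}(v)$ has non-negative coefficients, it is either even
or odd, and $d_{\lambda\mu}(1)=d_{\lambda\mu}$. If $e=p$ and $\mu$ is $p$-regular then
$[S(\lambda):D(\mu)]\ge d_{\lambda\mu}$.
\end{result}

Write $P_{y,x}$ for the Kazhdan--Lusztig polynomials, and put
$h_{y,x}=v^{\ell(x)-\ell(y)}P_{y,x}(v^{-2})$. If $y\ne x$ then $h_{y,x}\in v\Z[v]$.
The coefficient of $v$ in $h_{y,x}$ is the \textbf{leading coefficient}, which we
denote by $\lc(y,x)$. It is usually written $\mu(y,x)$.

Suppose that $r\le e$ and let $\rho=(r-1,\dots,1,0)$. The extended affine Weyl group
$\Sym_r\ltimes e\Z^r$ acts on $\R^r$. Its simple reflections are the reflections in
the walls of the alcove $z_1>\dots>z_r>z_1-e$, which contains $\rho$. The sequence
$x\rho$ is strictly decreasing precisely when $x$ is shortest in $\Sym_rx$.

\begin{result}{2.2 PROPOSITION ([\textbf{GW}, \textbf{VV}]; see also [\textbf{So}, Proposition 3.4])}
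Suppose that $\lambda$ and $\mu$ are partitions of the same size, with at most $r$
parts, and that $\lambda+\rho=y\rho$ and $\mu+\rho=x\rho$. Then
\[
d_{\lambda\mu}(v)=\sum_{s\in\Sym_r}(-v)^{\ell(s)}h_{sy,x}.
\]
\end{result}

All varieties in this paper are complex and all sheaves have complex coefficients.
Extensions between perverse sheaves are taken without any equivariance condition. For
$0<a<b<N$, let $\Fl(a,b;N)$ be the variety of pairs of nested subspaces of $\C^N$ of
dimensions $a$ and $b$.

\begin{result}{2.3 COROLLARY}
Let $\mathcal A$ and $\mathcal B$ be the intersection complexes of two distinct
Schubert varieties in $\Fl(a,b;N)$. Suppose that $e\ge N+2$ and $w\ge a+b+2$. Then
there are $e$-regular partitions $\lambda$ and $\mu$, of weight $w$ and with empty
$e$-core, such that $d_{\lambda\mu}\ge\dim\Ext^1(\mathcal A,\mathcal B)$.
\end{result}

\begin{pf}
We may assume that the extension group is non-zero. Pulling back to the full flag
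variety is exact and fully faithful, so it is injective on $\Ext^1$. On the full flag
variety, the extension group between two intersection complexes vanishes unless their
labels are comparable, and then its dimension is their leading coefficient
[\textbf{BGS}]. In our case both labels are longest in their cosets modulo a Young
subgroup of type $(a,b-a,N-b)$. By [\textbf{KL}],
\[
\lc(y,x)=\lc(y^{-1},x^{-1})=\lc(xw_0,yw_0)=\lc(w_0x,w_0y).
\]
We can therefore find $y<x$ in $\Sym_N$ with
$\lc(y,x)\ge\dim\Ext^1(\mathcal A,\mathcal B)$, such that $y$ and $x$ are shortest in
$\Sym'y$ and $\Sym'x$, where $\Sym'=\Sym_{N-b}\times\Sym_{b-a}\times\Sym_a$.

Take $r=N+1$, regard $\Sym_N$ as the stabiliser of $r$ in $\Sym_r$, and let
\[
\gamma=(0^{N-b},1^{b-a},2^a,w-a-b).
\]
Let $\tau$ be translation by $e\gamma$, and let $f$ be the shortest element of
$\Sym_r\tau\Sym_r$. As $\gamma$ is weakly increasing, $f\in\Sym_r\tau$, and so
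$f^{-1}\Sym_rf\cap\Sym_r$ is the stabiliser of $\gamma$. Both $y$ and $x$ are shortest
in their cosets modulo this stabiliser. Hence $fy$ and $fx$ are shortest in
$\Sym_rfy$ and $\Sym_rfx$. Also $h_{fy,fx}=h_{y,x}$, because $f$ is shortest in
$f\Sym_r$.

Define partitions by $\lambda+\rho=fy\rho$ and $\mu+\rho=fx\rho$. Their abacuses have
one bead on each of the first $r$ runners and no other beads. The distances through
which the beads have been moved down are the entries of $\gamma$. So $\lambda$ and
$\mu$ have empty core and weight $w$, and they are $e$-regular since $r<e$. In
Proposition 2.2 the terms with $s\neq1$ are divisible by $v^2$. The coefficient of $v$
in $d_{\lambda\mu}(v)$ is therefore $\lc(y,x)$, and Proposition 2.1 completes the
proof.
\end{pf}

Finally, consider the rational Cherednik algebra of the reflection group $G(e,1,w)$.
We use the parameters $c_0,d_0,\dots,d_{e-1}$ of [\textbf{G}], with the remaining
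scaling parameter equal to $1$. Its category $\mathcal O$ has standard modules
$\Delta(\nu)$, with simple heads $L(\nu)$, labelled by the $e$-multipartitions
$\nu=(\nu^0,\dots,\nu^{e-1})$ of $w$.

\begin{result}{2.4 PROPOSITION}
Given an $e$-block of weight $w\ge1$, there are parameters with $c_0=\pm1$, and an
injection $\lambda\mapsto\lambda^\sharp$ from the partitions in the block to the
$e$-multipartitions of $w$, such that
\[
[L(\mu^\sharp)]=\sum_\lambda\pm\, d_{\lambda\mu}\,[\Delta(\lambda^\sharp)]
\]
in the Grothendieck group of $\mathcal O$.
\end{result}

\begin{pf}
This is the numerical form of the duality conjectured by Chuang and Miyachi and proved
in [\textbf{RSVV}, Theorem 7.4], in the case of level one. The block of the $q$-Schur
algebra is standard Koszul, with graded decomposition numbers $d_{\lambda\mu}(v)$; see
also [\textbf{SVV}]. Its Koszul dual is the Ringel dual of a block of category
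$\mathcal O$ in which the level $1$ and the integer $e$ have changed places. The group
is then $G(e,1,w)$, and $c_0=\pm1$. This Ringel dual is again such a block of category
$\mathcal O$, by [\textbf{GGOR}, Section 4].

The graded decomposition matrix of the dual of a standard Koszul algebra is the
inverse transpose of the original one, with $v$ replaced by $-v$. So the coefficients
in question are the numbers $d_{\lambda\mu}(-1)$, and these equal
$\pm d_{\lambda\mu}$ by Proposition 2.1.
\end{pf}

\heading{3. AN UPPER BOUND FOR DECOMPOSITION NUMBERS}

In this section we fix parameters with $c_0\ne0$, and we bound the coefficient of
$[\Delta(\nu)]$ in the class of any simple module. It is convenient to record weights
by real positions, in the manner of Webster [\textbf{We}].

Let $\Gamma=(\R/e\Z)\times\C$ and $\Gamma_0=(\Z/e\Z)\times\C$. For $\theta\in\R$ write
$\theta g=(-\theta,\theta)\in\Gamma$. Put $\kappa=(0,-ec_0)$ and $s_j=(j,-d_j)$. The
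\textbf{position} of the node $b$ in row $r$ and column $r'$ of $\nu^j$ is
\[
\pos(b)=s_j+(r'-r)\kappa\in\Gamma_0.
\]
Note that $\kappa$ has infinite order and that the cosets $s_j+\Z\kappa$ are disjoint.

Griffeth [\textbf{G}, Theorem 5.1] showed that the Dunkl--Opdam subalgebra acts
triangularly on $\Delta(\nu)$, and he computed its weights. His result can be put as
follows. A basis is indexed by the pairs consisting of a listing $b_1,\dots,b_w$ of the
nodes of $\nu$ and integers $a_1,\dots,a_w\ge0$, such that the labels $(a_i,-i)$ of the
nodes $b_i$ increase lexicographically along rows and down columns. After a change of
coordinates which does not depend on $\nu$, the weight of this basis vector is
$(\pos(b_i)+a_ig)_{1\le i\le w}\in\Gamma_0^w$.

Call $z\in\Gamma^w$ \textbf{generic} if the first coordinates of $z_1,\dots,z_w$ are
distinct modulo $\Z$. For such $z$, write $z_i=x_i+f_ig$ with $x_i\in\Gamma_0$ and
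$0\le f_i<1$, and reorder so that $f_1>\dots>f_w$. If $V$ is in $\mathcal O$, let
$\chi_V(z)$ be the dimension of the generalised weight space of $V$ of weight
$(x_1,\dots,x_w)$. Then $\chi_V$ is additive in $V$.

By Griffeth's result, $\chi_{\Delta(\nu)}(z)$ is the number of listings
$b_1,\dots,b_w$ of the nodes such that
\[
z_i=\pos(b_i)+\theta_ig\quad\text{for some real }\theta_i\ge0,
\]
and such that the labels $\theta_i$ increase along rows and down columns. The listing
determines the $\theta_i$, and they are distinct. Consequently
\begin{equation}
0\le\chi_{L(\nu)}(z)\le\chi_{\Delta(\nu)}(z)\le w!.
\end{equation}

A \textbf{segment} is a row of $k\ge1$ nodes with positions
$s,s+\kappa,\dots,s+(k-1)\kappa$, where $s\in\Gamma_0$. For a multiset $\mathfrak m$ of
segments, define the function $H_{\mathfrak m}$ by the same count as
$\chi_{\Delta(\nu)}$, but with no condition on columns. Write $H(s,k)$ in the case of
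one segment, and put $H(s,0)=1$ and $H(s,k)=0$ for $k<0$. We multiply functions by
summing over all ways of sharing the entries of $z$ among the factors. Thus
$H_{\mathfrak m}$ is the product of the functions of its segments.

\begin{result}{3.1 LEMMA}
Each $\chi_{\Delta(\nu)}$ is an integral linear combination of functions
$H_{\mathfrak m}$. These combinations can be chosen so that, if $\mathfrak m$ is the
multiset of rows of $\nu$, then $H_{\mathfrak m}$ has coefficient $1$ in the
combination for $\nu$ and coefficient $0$ in all the others.
\end{result}

\begin{pf}
We have
\[
\chi_{\Delta(\nu)}=\prod_{j=0}^{e-1}
\det\Bigl(H\bigl(s_j+(1-r)\kappa,\ \nu^j_{r'}-r'+r\bigr)\Bigr)_{1\le r,r'\le w}.
\]
Indeed, the Jacobi--Trudi formula holds for semistandard tableaux in which an entry
$\theta$ in a node of content $k$ is weighted by an independent variable
$X_{k,\theta}$ [\textbf{Mac}, 9th variation]. Given $z$, apply this to $\nu^j$,
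replacing $X_{k,\theta}$ by an indeterminate $Z_i$ if $s_j+k\kappa+\theta g=z_i$ and by
$0$ if there is no such $i$. Only finitely many entries $\theta\ge0$ are relevant.
Multiplying over $j$ and taking the coefficient of $Z_1\cdots Z_w$ gives the formula.

Now expand the determinants. The starting positions $s_j+(1-r)\kappa$ are distinct, so
the multiset belonging to a term determines the length $\nu^j_{r'}-r'+r$ which is
attached to each of them. As $\nu^j_{r'}-r'$ decreases strictly with $r'$, these
lengths determine both $\nu$ and the term. The rows of $\nu$ give the diagonal term.
\end{pf}

\begin{result}{3.2 PROPOSITION}
Let $\mathfrak m$ be a multiset of segments with $w$ nodes in all. There are generic
points $z^\varepsilon\in\Gamma^w$, for $\varepsilon\in\{\pm1\}^w$, such that, for every
multiset $\mathfrak n$ of segments with $w$ nodes, the sum
\[
\sum_\varepsilon\varepsilon_1\cdots\varepsilon_w\,H_{\mathfrak n}(z^\varepsilon)
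\]
is a positive integer if $\mathfrak n=\mathfrak m$ and is zero otherwise.
\end{result}

\begin{pf}
Number the nodes of $\mathfrak m$ from $1$ to $w$ so that $i<i'$ whenever
$\pos(i')=\pos(i)+\kappa$. This is possible because $\kappa$ has infinite order. Let
$i^-$ be the node immediately to the left of $i$ in its segment, with $i^-=0$ if there
is none. Put
\[
\theta_0=0,\qquad\theta_i=\theta_{i^-}+\varepsilon_i4^{-i},\qquad
z^\varepsilon_i=\pos(i)+\theta_ig.
\]
The numbers $\theta_0,\dots,\theta_w$ are distinct and have absolute value less than
$1/3$, so $z^\varepsilon$ is generic.

Fix a listing $b_1,\dots,b_w$ of the nodes of $\mathfrak n$, and consider its
contribution to the sum. This is zero unless $\pos(i)=\pos(b_i)+a_ig$ for some integers
$a_i$, so assume that such integers exist. Let $b_{i^*}$ be the node immediately to the
left of $b_i$, with $i^*=0$ if there is none, and put $a_0=0$. The listing is counted
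by $H_{\mathfrak n}(z^\varepsilon)$ if and only if
\begin{equation}
a_i+\theta_i>a_{i^*}+\theta_{i^*}\qquad\text{for }1\le i\le w.
\end{equation}
If $a_i\ne a_{i^*}$ then the $i$th condition does not depend on $\varepsilon$. If
$a_i=a_{i^*}$ then $i^*=0$ or $\pos(i)=\pos(i^*)+\kappa$, so $i^*<i$. In this case
$\theta_i-\theta_{i^*}=\sum_{j\in J_i}\pm\varepsilon_j4^{-j}$ for a set $J_i$ whose
largest element is $i$, and the $i$th condition depends only on
$\varepsilon_{\min J_i}$.

The contribution is zero unless each of the $w$ signs is involved in one of the $w$
conditions. If each is involved then $a_i=a_{i^*}$ for all $i$, and $i\mapsto\min J_i$
is a permutation. Since $\min J_i\le i$, this permutation is the identity. Hence
$J_i=\{i\}$, which means that $i^*=i^-$, and all the $a_i$ are zero. So the listing
identifies $\mathfrak n$ with $\mathfrak m$. For any listing which does this, (2) says
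that every $\varepsilon_i$ is $1$, and the contribution is $1$.
\end{pf}

\begin{pf}[Proof of Theorem 1.1(1)]
Let $L$ be simple and write $[L]=\sum_\nu c_\nu[\Delta(\nu)]$. Apply Proposition 3.2 to
the multiset of rows of $\nu$. By Lemma 3.1, the sum
$\sum_\varepsilon\varepsilon_1\cdots\varepsilon_w\chi_L(z^\varepsilon)$ is equal to
$c_\nu$ multiplied by a positive integer. Half of its $2^w$ signs are positive and half
are negative, so (1) gives $|c_\nu|\le2^{w-1}w!$. Now apply Proposition 2.4.
\end{pf}

\heading{4. A LARGE EXTENSION GROUP}

We now construct a resolution of a cone for which the fibre $X$ over the vertex has
factorially large Betti numbers. We shall show that almost all of the difference
between two consecutive Betti numbers of $X$ must lie in the top stalk of the
intersection complex of the cone. The resolution is one of Lusztig's varieties of flags
in representations of a quiver [\textbf{L}].

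Throughout, $u$ is a sufficiently large integer and logarithms are natural. Let $h$ be
the largest multiple of $4$ with $h\le u/(3000\log u)$, and let $m$ be the largest odd
integer with $2m+7h\le u-2$. Put
\[
m'=m+h,\qquad k=2h,\qquad t=m+m',\qquad n=t+k.
\]
We may assume that $h\ge16$ and $m\ge3h$. Fix vector spaces $U$ and $W$ of dimensions
$n$ and $2k$.

Let $X$ be the variety of all collections of subspaces
\[
0=V_0\subset V_1\subset\dots\subset V_m\subset U,\qquad
V'_1\subset\dots\subset V'_{m'}\subset U^*,\qquad P\subset W,
\]
where $\dim V_i=i$, $\dim V'_i=i$ and $\dim P=k$, and $V'_{m'}$ annihilates $V_m$. This
is the product of a partial flag variety and a Grassmannian. Let $\xi_i=\dim H^{2i}(X)$,
with $\xi_i=0$ unless $i$ is a non-negative integer. Then
\begin{equation}
\sum_i\xi_iq^i=\begin{bmatrix}2k\\k\end{bmatrix}_q\
\prod_{j=k+1}^{k+t}(1+q+\dots+q^{j-1}).
\end{equation}

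Let $R=U^n\oplus(U^*)^{2m'}\oplus\Hom(U,W)$. We write its points as $(x,\eta,Y)$, where
$x=(x_\sigma)_{1\le\sigma\le n}$ and $\eta=(\eta_\tau)_{1\le\tau\le2m'}$. Attach a
\textbf{level} to each vector and each covector by
\[
(i(1),\dots,i(n))=(0^h,1^2,2^2,\dots,(m-1)^2,m^{k+2}),\qquad
j(\tau)=\lceil\tau/2\rceil,
\]
where exponents denote repetition. Let $E\subset X\times R$ be the vector bundle over
$X$ defined by
\[
x_\sigma\in V_{i(\sigma)},\qquad\eta_\tau\in V'_{j(\tau)},\qquad Y\in V'_{m'}\otimes P,
\]
and let $\pi\colon E\to R$ be the projection, which is proper. We have
$\dim X=kt+\binom t2+k^2$, while $E$ has rank $m(m+1)+m'(m'+1)+kt$. Therefore
\[
D:=\dim X-\operatorname{rank}E=\tfrac12(7h^2-3t).
\]
This is an odd positive integer. Put $I=(D+1)/2$, $L=\lceil24I/t\rceil$ and
$\theta=2^{1/L}$. As $u\to\infty$,
\begin{equation}
t\sim u,\qquad I\sim\tfrac74h^2,\qquad L\sim42h^2/u.
\end{equation}
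In particular, we may assume that $I\ge t$, $L\le k$ and $tL\le2^t$.

\begin{result}{4.1 LEMMA}
We have $\xi_i\ge\theta\,\xi_{i-1}$ for $i\le I$, and $\xi_I\ge(I/t)^t/(I+1)$.
\end{result}

\begin{pf}
Let $f_i$ be the coefficient of $q^i$ in the product over $j$ in (3). The Gaussian
coefficient has non-negative coefficients and constant term $1$, so it is enough to
prove both statements for the $f_i$.

For $i\le I$ we have $f_i\le\binom{I+t}t\le(6I/t)^t$. Since $L\le k$, we also have
$\sum_{i<tL}f_i\ge L^t$. So some $i_0<tL$ satisfies
\[
f_{i_0}\ge L^t/(tL)\ge2^t(6I/t)^t.
\]
It follows that $i_0>I$ and $f_{i_0}\ge2^tf_I$. The sequence $(f_i)$ is a convolution
of log-concave sequences without internal zeros, so the ratios $f_i/f_{i-1}$ decrease
weakly. Hence $f_i/f_{i-1}\ge2^{t/(i_0-I)}\ge\theta$ for $1\le i\le I$. Finally,
$(I+1)f_I\ge\sum_{i\le I}f_i\ge(\lfloor I/t\rfloor+1)^t$.
\end{pf}

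Next we stratify $\pi(E)$. Given one of its points, let $A_i$ be the span of the vectors
$x_\sigma$ of level at most $i$. For $i<m'$ let $B_i$ be the span of the covectors
$\eta_\tau$ of level at most $i$. Let $B_{m'}$ be spanned by all the $\eta_\tau$ together
with the image of $Y^*\colon W^*\to U^*$. A \textbf{stratum} is a non-empty set obtained
by fixing the numbers
\[
\alpha_i=\dim A_i,\qquad\beta_i=\dim B_i,\qquad r=\operatorname{rank}Y.
\]
We write $a=\alpha_m$ and $b=\beta_{m'}$, and call $a+b$ the \textbf{size} of the stratum.
Note that $\alpha_i\le i$, $\beta_i\le i$ and $r\le\min(k,b)$. The only stratum of size
$0$ is $\{0\}$. The \textbf{generic stratum} $S_0$ has $\alpha_i=i$, $\beta_i=i$ and $r=k$.

The fibre $F$ of $\pi$ over a point of a stratum $S$ is given by $V_i\supset A_i$,
$V'_i\supset B_i$ and $P\supset\operatorname{im}Y$. We can build it in three stages.
First choose $V_m\subset(V'_{m'})^\perp$ between $A_m$ and $B_{m'}^\perp$; this is a flag
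of type $(m-a,k,m'-b)$. Then choose the other $V_i$ and $V'_i$ in descending order, from
projective spaces of dimensions $i-\alpha_i$ and $i-\beta_i$. Lastly, choose $P$. Thus
$\pi^{-1}(S)\to S$ is a tower of Grassmann bundles, and it is an isomorphism when $S=S_0$.
Comparing each stage with the corresponding one for $X=\pi^{-1}(0)$, we find that
\begin{equation}
\dim H^{2i}(F)\le\xi_i,\qquad
\dim X-\dim F=m'a+mb-ab+k(a+b+r)+\Sigma,
\end{equation}
where $\Sigma=\sum_{i<m}\alpha_i+\sum_{i<m'}\beta_i$.

Let $Z$ be the variety of all flags $(A_i)$ in $U$ and $(B_i)$ in $U^*$ of the given
dimensions, with $B_{m'}$ annihilating $A_m$, together with an $r$-dimensional subspace
$Q\subset W$. The conditions $x_\sigma\in A_{i(\sigma)}$, $\eta_\tau\in B_{j(\tau)}$ and
$Y\in B_{m'}\otimes Q$ define a vector bundle over $Z$. Its projection to $R$ is proper,
and identifies a dense open subset of the bundle with $S$. So $S$ is smooth and
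irreducible, and we have a resolution of its closure whose fibre over $0$ is $Z$. Put
\[
\Theta=\sum_{i=1}^m(\alpha_i-\alpha_{i-1})^2+\sum_{i=1}^{m'}(\beta_i-\beta_{i-1})^2,
\]
with $\alpha_0=\beta_0=0$. Adding $\dim Z$ to the rank of the bundle gives
\begin{equation}
\dim S=(a+b)n-\tfrac12(a+b)^2-\tfrac12\Theta+r(2k-r)+2\Sigma+2(a+b)+ka+rb.
\end{equation}
Let $\IC_S$ be the intersection complex of the closure of $S$, normalised to be perverse.
By the decomposition theorem [\textbf{BBD}], it is a summand of the direct image from the
resolution. Hence
\begin{equation}
\sum_j\dim\mathcal H^j(\IC_S)_0\le\dim H^*(Z)\le n^{a+b}(2k)^r\le u^{2(a+b)}.
\end{equation}

Define $\delta(S)=2(\dim X-\dim F)-\dim S$. The levels were chosen so that the following
holds.

\begin{result}{4.2 LEMMA}
If $S\ne S_0$ then $\delta(S)>D$ or $\delta(S)\ge\frac13h(a+b)$.
\end{result}

\begin{pf}
By (5) and (6),
\[
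\delta(S)=(h-2)(a+b)+\tfrac12(a-b)^2+\tfrac12\Theta-r(b-r).
\]
Also $\Theta\ge a+b$. Suppose first that $b\ge2k$. Then $r(b-r)\le k(b-k)$, and so
\[
\delta(S)\ge\tfrac12(b-a-h)^2+\tfrac72h^2-\tfrac32(a+b)\ge D,
\]
because $a+b\le t$. Equality throughout requires $r=k$ and $\Theta=a+b=t$, and these
conditions force $S=S_0$.

Now suppose that $b<2k=4h$. The quadratic form $\frac12a^2-\frac67ab+\frac{11}{28}b^2$ is
positive definite, so
\[
r(b-r)-\tfrac12(a-b)^2\le\tfrac14b^2-\tfrac12(a-b)^2\le\tfrac17b(a+b)\le\tfrac47h(a+b).
\]
Therefore $\delta(S)\ge(\frac37h-\frac32)(a+b)\ge\frac13h(a+b)$, since $h\ge16$.
\end{pf}

Let $\C_0$ be the skyscraper sheaf at the origin of $R$.

\begin{result}{4.3 PROPOSITION}
There is an absolute constant $c>0$ such that, for all sufficiently large $u$,
\[
\dim\Ext^1(\IC_{S_0},\C_0)\ge\Bigl(\frac{c\,u}{\log^2u}\Bigr)^u.
\]
\end{result}

\begin{pf}
By adjunction, the extension group is dual to the stalk $\mathcal H^{-1}(\IC_{S_0})_0$.

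Let $K=R\pi_*\C_E[\dim E]$. By the decomposition theorem, $K$ is a direct sum of shifted
simple perverse sheaves. Its cohomology sheaves are constant on each stratum, because
$\pi$ is a tower of Grassmann bundles there. The same is then true of each summand, and so
\[
K=\bigoplus_{S,j}\IC_S[-j]^{\oplus n_{S,j}}
\]
for some integers $n_{S,j}$. Verdier duality gives $n_{S,j}=n_{S,-j}$. The complex
$\IC_{S_0}$ occurs exactly once, with $j=0$.

Take the stalk at a point of $S$. Since $\dim E=2\dim X-D$, we have
$\dim E-\dim S=2\dim F-D+\delta(S)$. Poincar\'e duality on $F$ and (5) now give
\begin{equation}
n_{S,j}\le\dim H^{\dim E-\dim S+j}(F)\le\xi_{(D-\delta(S)-j)/2}.
\end{equation}

The space $\mathcal H^{-1}(K)_0=H^{2\dim X-D-1}(X)$ has dimension $\xi_I$. We estimate the
contribution to it of each stratum other than $S_0$. By (8), the stratum $\{0\}$
contributes
\[
n_{\{0\},-1}=n_{\{0\},1}\le\xi_{I-1}\le\theta^{-1}\xi_I.
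\]
Let $S\ne S_0$ have size $s\ge1$. The stalk of $\IC_S$ at $0$ lies in negative degrees, so
only the summands $\IC_S[-j]$ with $j\ge0$ contribute. If $\delta(S)>D$ then there are
none, by (8). Otherwise (8) and Lemmas 4.1 and 4.2 give $n_{S,j}\le\theta^{-hs/6}\xi_I$ for
all $j\ge0$. By (7), the contribution of $S$ is then at most $u^{2s}\theta^{-hs/6}\xi_I$.

A stratum of size $s$ is determined by $r\le s$ and by the multiset of $s$ places, chosen
from $t$, at which the sequences $(\alpha_i)$ and $(\beta_i)$ jump. So there are at most
$(s+1)t^s\le(2u)^s$ such strata. Altogether,
\[
\dim\mathcal H^{-1}(\IC_{S_0})_0\ge
\Bigl(1-\theta^{-1}-\sum_{s\ge1}\bigl(2u^3\theta^{-h/6}\bigr)^s\Bigr)\xi_I.
\]
By (4), $h/(6L)\sim u/(252h)\sim\frac{3000}{252}\log u$. As $\frac{3000}{252}\log2>8$, we
have $\theta^{-h/6}\le u^{-8}$ for large $u$, and the sum over $s$ is at most $4u^{-5}$. On
the other hand, $1-\theta^{-1}\ge1/(2L)\ge2/u$. By Lemma 4.1, the stalk has dimension at
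least
\[
\frac{\xi_I}u\ge\frac{(I/t)^t}{u(I+1)}.
\]
Now $c_1u/\log^2u\le I/t\le u$ for an absolute constant $c_1>0$, and
$u-t\le6h+5\le u/\log u$. Hence $(I/t)^t\ge(c_1u/\log^2u)^u\exp(-u)$, and the Proposition
follows.
\end{pf}

\heading{5. THE PRINCIPAL BLOCK}

It remains to move the extension group of Proposition 4.3 to a flag variety. We do this by
a Fourier transform, following Lusztig's method for reversing arrows in a quiver
[\textbf{L}]. We keep the notation of Section 4 and put $N=n+2m'=4m+5h$.

\begin{result}{5.1 PROPOSITION}
There are two distinct Schubert varieties in $\Fl(2k,n;N)$ whose intersection complexes
$\mathcal A$ and $\mathcal B$ satisfy
$\dim\Ext^1(\mathcal A,\mathcal B)\ge\dim\Ext^1(\IC_{S_0},\C_0)$.
\end{result}

\begin{pf}
Regard $R$ as a trivial vector bundle with base coordinates $\eta$ and fibre coordinates
$(x,Y)$. The dual bundle is
\[
R'=(U^*)^n\oplus(U^*)^{2m'}\oplus\Hom(W,U)=\Hom(U,\C^N)\oplus\Hom(W,U),
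\]
and we write its points as $(\varphi,\eta,T)$. Let $\mathcal F$ be the Fourier--Sato
transform from $R$ to $R'$, shifted so that it preserves perversity. We use the following
properties; see [\textbf{B}] and [\textbf{KS}, Sections 3.7, 5.5 and 10.3].

(i) It is an equivalence between the categories of conic complexes.

(ii) It commutes with proper direct images in the base, and it takes the constant sheaf on
a subbundle to the constant sheaf on the annihilator, up to shift.

(iii) It preserves singular supports, under the natural identification of $T^*R$ with
$T^*R'$.

The strata are stable under scaling $(x,Y)$, so $\mathcal F$ can be applied to $K$ and to
$\IC_{S_0}$. By (i), $\mathcal A'=\mathcal F(\IC_{S_0})$ and $\mathcal B'=\mathcal F(\C_0)$
are distinct simple perverse sheaves, and
$\Ext^1(\mathcal A',\mathcal B')\cong\Ext^1(\IC_{S_0},\C_0)$.

\smallskip
\textit{Equivariance.} By (ii), $\mathcal B'$ is the shifted constant sheaf on the
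subspace $\eta=0$. Likewise, $\mathcal F(K)$ is the shifted direct image of the constant
sheaf on the bundle $E'\subset X\times R'$ given by
\[
\varphi_\sigma\in V_{i(\sigma)}^\perp,\qquad\eta_\tau\in V'_{j(\tau)},\qquad
T(P)\subset(V'_{m'})^\perp.
\]
List the $N$ covectors in the order $\eta_1,\dots,\eta_{2m'},\varphi_n,\dots,\varphi_1$.
The subspaces of $U^*$ in which they are required to lie then form an increasing chain.
Let $B\subset GL_N$ be the Borel subgroup which rescales the covectors and adds multiples
of earlier ones to later ones, and let $G=GL(U)\times GL(W)$. Both $E'$ and the subspace
$\eta=0$ are stable under the connected group $B\times G$. Since $\mathcal A'$ is a
summand of $\mathcal F(K)$, both $\mathcal A'$ and $\mathcal B'$ are
$(B\times G)$-equivariant.

\smallskip
\textit{Supports.} Let $R^\circ\subset R'$ be the open set on which the maps $W\to U$ and
$U\to\C^N$ are both injective. The support of $\mathcal B'$ meets $R^\circ$, because there
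are $n$ covectors $\varphi_\sigma$ and $2k\le n$. We claim that the support of
$\mathcal A'$ meets $R^\circ$ too.

Select one vector $x_\sigma$ of each positive level and one covector $\eta_\tau$ of each
level. Choose a point $(x,\eta,Y)\in S_0$ at which the selected vectors are linearly
independent, and so are the selected covectors. They then give bases of the subspaces $V_i$
and $V'_i$ at the unique point of $X$ above it. The singular support of $\IC_{S_0}$
contains the conormal space $C$ to $S_0$ at $(x,\eta,Y)$. By (iii), the support of
$\mathcal A'$ contains $(\varphi,\eta,T)$ whenever $\varphi$ and $T$ are the components
dual to $x$ and $Y$ of an element of $C$. The two injectivity conditions are Zariski open
conditions on the vector space $C$, so it is enough to satisfy them separately.

Let $x_\sigma$ be a vector which was not selected. Near our point of $S_0$ we have
$x_\sigma=\sum f_{\sigma'}x_{\sigma'}$, where the $f_{\sigma'}$ are regular functions and
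the sum is over the selected vectors of level at most $i(\sigma)$. Differentiate this
identity and apply any $\psi\in V_{i(\sigma)}^\perp$. We find that
\[
\psi(dx_\sigma)-\sum f_{\sigma'}\,\psi(dx_{\sigma'})\in C.
\]
Thus, for the unselected $\sigma$, the components $\varphi_\sigma\in V_{i(\sigma)}^\perp$
can be prescribed independently. The common kernel of the $\eta_\tau$ is $(V'_{m'})^\perp$,
which has dimension $m+k$. We can cut it down to $V_m$ with $k$ unselected covectors
$\varphi_\sigma$ of level $m$. We can then cut it down to $V_{m-1},\dots,V_0=0$ in turn,
with one unselected covector of each lower level. This makes $U\to\C^N$ injective.

Similarly, let $\omega\in W^*$. Near our point of $S_0$ we have
$\omega Y=\sum f_\tau\eta_\tau$, summed over the selected covectors, with regular
coefficients. Differentiating and evaluating at any $z\in(V'_{m'})^\perp$ gives an element
of $C$ with $T=z\otimes\omega$. So $T$ can be any linear map from $W$ to
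$(V'_{m'})^\perp$. As $m+k\ge2k$, it can be injective, and the claim is proved.

\smallskip
\textit{Extensions.} An extension of $\mathcal A'$ by $\mathcal B'$ has no composition
factor supported outside $R^\circ$, so it is the intermediate extension of its restriction.
Restriction to $R^\circ$ is therefore injective on $\Ext^1(\mathcal A',\mathcal B')$.

Taking the images of $W$ and $U$ in $\C^N$ defines a principal $G$-bundle
$\varpi\colon R^\circ\to\Fl(2k,n;N)$. The restrictions of $\mathcal A'$ and $\mathcal B'$
descend to distinct simple $B$-equivariant perverse sheaves $\mathcal A$ and $\mathcal B$,
and these are intersection complexes of Schubert varieties. The Leray spectral sequence of
$\varpi$ gives an exact sequence
\[
\Ext^1(\mathcal A,\mathcal B)\longrightarrow
\Ext^1(\varpi^*\mathcal A,\varpi^*\mathcal B)\longrightarrow
\Hom(\mathcal A,\mathcal B)\otimes H^1(G).
\]
Its last term is zero, and this completes the proof.
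\end{pf}

\begin{pf}[Proof of Theorem 1.1(2) and Corollary 1.2]
Carry out the construction with $u=\min(w,\lfloor e/2\rfloor)$. Then
\[
2k+n+2=2m+7h+2\le u\le w\qquad\text{and}\qquad N+2=4m+5h+2\le2u\le e.
\]
So Corollary 2.3 applies to $\Fl(2k,n;N)$, and Propositions 4.3 and 5.1 give part (2) of
the Theorem. Taking $e\ge2w$ and comparing with part (1) gives the estimate for $M(w)$.

For the Corollary, put $e=p$ and use Proposition 2.1. We have $u=w$ if $p\ge2w$, and
$u\ge w/2$ if $p>w$.
\end{pf}

\noindent\textbf{Notes}

(a) The proof shows that the lower bound in Theorem 1.1(2) holds for the coefficient of
$v$ in $d_{\lambda\mu}(v)$ alone.

(b) Let $p$ be large and take $w=(p-1)/2$. The principal block of $\Sym_{pw}$ has an
elementary abelian defect group $Q$ of order $p^w$. By Corollary 1.2, this block has a
decomposition number which is at least $|Q|^{1-o(1)}$. It therefore has a Cartan invariant
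which is at least $|Q|^{2-o(1)}$. In particular, for every large prime there is a symmetric
group block of abelian defect with a Cartan invariant greater than the order of its defect
group.

(c) Our two bounds for $M(w)$ differ by a factor of at most $(C\log^2w)^w$, for a constant
$C$. We do not know whether the term of order $w\log\log w$ is really present in
$\log M(w)$.

\heading{REFERENCES}

\begin{list}{}{\setlength{\leftmargin}{2.1cm}\setlength{\labelwidth}{1.9cm}}
\item[{[A]}] \textsc{S. Ariki}, On the decomposition numbers of the Hecke algebra of
$G(m,1,n)$, \textit{J. Math. Kyoto Univ.}, \textbf{36} (1996), 789--808.

\item[{[BBD]}] \textsc{A. Beilinson, J. Bernstein and P. Deligne}, Faisceaux pervers,
\textit{Ast\'erisque}, \textbf{100} (1982).

\item[{[BGS]}] \textsc{A. Beilinson, V. Ginzburg and W. Soergel}, Koszul duality patterns
in representation theory, \textit{J. Amer. Math. Soc.}, \textbf{9} (1996), 473--527.

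\item[{[B]}] \textsc{J.-L. Brylinski}, Transformations canoniques, dualit\'e projective,
th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques,
\textit{Ast\'erisque}, \textbf{140--141} (1986), 3--134.

\item[{[CT]}] \textsc{J. Chuang and K.M. Tan}, Some canonical basis vectors in the basic
$U_q(\widehat{\mathfrak{sl}}_n)$-module, \textit{J. Algebra}, \textbf{248} (2002),
765--779.

\item[{[F]}] \textsc{M. Fayers}, Decomposition numbers for weight three blocks of symmetric
groups and Iwahori--Hecke algebras, \textit{Trans. Amer. Math. Soc.}, \textbf{360} (2008),
1341--1376.

\item[{[GGOR]}] \textsc{V. Ginzburg, N. Guay, E. Opdam and R. Rouquier}, On the category
$\mathcal O$ for rational Cherednik algebras, \textit{Invent. Math.}, \textbf{154} (2003),
617--651.

\item[{[GLTV1]}] \textsc{T. Goertzen, A. Lacabanne, D. Tubbenhauer and P. Vaz}, Webs and
exponentially large mu-coefficients, arXiv:2610.34982.

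\item[{[GLTV2]}] \textsc{T. Goertzen, A. Lacabanne, D. Tubbenhauer and P. Vaz}, Hexagonal
webs, Schubert torsion and Kazhdan--Lusztig coefficients, arXiv:2612.26103.

\item[{[GW]}] \textsc{F.M. Goodman and H. Wenzl}, Crystal bases of quantum affine algebras
and affine Kazhdan--Lusztig polynomials, \textit{Internat. Math. Res. Notices} (1999),
251--275.

\item[{[G]}] \textsc{S. Griffeth}, Orthogonal functions generalizing Jack polynomials,
\textit{Trans. Amer. Math. Soc.}, \textbf{362} (2010), 6131--6157.

\item[{[J]}] \textsc{G.D. James}, The decomposition matrices of $GL_n(q)$ for $n\le10$,
\textit{Proc. London Math. Soc.}, \textbf{60} (1990), 225--265.

\item[{[JK]}] \textsc{G.D. James and A. Kerber}, \textit{The representation theory of the
symmetric group}, Encyclopedia of Mathematics and its Applications \textbf{16}, 1981.

\item[{[JM]}] \textsc{G.D. James and A. Mathas}, Symmetric group blocks of small defect,
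arXiv:math/0311408.

\item[{[KS]}] \textsc{M. Kashiwara and P. Schapira}, \textit{Sheaves on manifolds},
Springer, 1990.

\item[{[KL]}] \textsc{D. Kazhdan and G. Lusztig}, Representations of Coxeter groups and
Hecke algebras, \textit{Invent. Math.}, \textbf{53} (1979), 165--184.

\item[{[LM]}] \textsc{B. Leclerc and H. Miyachi}, Some closed formulas for canonical bases
of Fock spaces, \textit{Represent. Theory}, \textbf{6} (2002), 290--312.

\item[{[LT]}] \textsc{B. Leclerc and J.-Y. Thibon}, Littlewood--Richardson coefficients and
Kazhdan--Lusztig polynomials, \textit{Adv. Stud. Pure Math.}, \textbf{28} (2000), 155--220.

\item[{[L]}] \textsc{G. Lusztig}, Quivers, perverse sheaves, and quantized enveloping
algebras, \textit{J. Amer. Math. Soc.}, \textbf{4} (1991), 365--421.

\item[{[Mac]}] \textsc{I.G. Macdonald}, Schur functions: theme and variations,
\textit{S\'em. Lothar. Combin.}, \textbf{28} (1992), 5--39.

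\item[{[M]}] \textsc{A. Mathas}, \textit{Iwahori--Hecke algebras and Schur algebras of the
symmetric group}, University Lecture Series \textbf{15}, A.M.S., 1999.

\item[{[RSVV]}] \textsc{R. Rouquier, P. Shan, M. Varagnolo and E. Vasserot},
Categorifications and cyclotomic rational double affine Hecke algebras,
\textit{Invent. Math.}, \textbf{204} (2016), 671--786.

\item[{[S]}] \textsc{J.C. Scopes}, Symmetric group blocks of defect two,
\textit{Quart. J. Math. Oxford} (2), \textbf{46} (1995), 201--234.

\item[{[SVV]}] \textsc{P. Shan, M. Varagnolo and E. Vasserot}, Koszul duality of affine
Kac--Moody algebras and cyclotomic rational double affine Hecke algebras,
\textit{Adv. Math.}, \textbf{262} (2014), 370--435.

\item[{[So]}] \textsc{W. Soergel}, Kazhdan--Lusztig polynomials and a combinatoric for
tilting modules, \textit{Represent. Theory}, \textbf{1} (1997), 83--114.

\item[{[VV]}] \textsc{M. Varagnolo and E. Vasserot}, On the decomposition matrices of the
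quantized Schur algebra, \textit{Duke Math. J.}, \textbf{100} (1999), 267--297.

\item[{[We]}] \textsc{B. Webster}, Representation theory of the cyclotomic Cherednik
algebra via the Dunkl--Opdam subalgebra, arXiv:1609.05494.

\item[{[Wi]}] \textsc{G. Williamson}, Schubert calculus and torsion explosion,
\textit{J. Amer. Math. Soc.}, \textbf{30} (2017), 1023--1046.
\end{list}

\end{document}
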